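\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Preprocess}{\textsc{Preprocess}}
\newcommand{\Strip}{\textsc{Strip}}
\newcommand{\Probe}{\textsc{Probe}}
\newcommand{\TestMonotone}{\textsc{TestMonotone}}
\newcommand{\TestGeneral}{\textsc{TestGeneral}}

\title{A Simpler Sublinear Distribution-Free Tester\\ for Decision Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
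\maketitle

\begin{abstract}
We give a short, self-contained proof that decision lists can be tested in the
distribution-free model with $\tilde O(n^{8/9}/\eps^3)$ queries and time.
This implies the main theorem of Chen, Fei and Patel, whose bound is
$\tilde O(n^{11/12}/\eps^3)$. The proof rests on witnesses made of at most three
samples, and on a reduction to monotone lists that freezes a random set of
coordinates.
\end{abstract}

\section{Introduction}

A \emph{decision list} over $\{0,1\}^n$ is a sequence of rules
$(\alpha_1,\beta_1),\ldots,(\alpha_k,\beta_k)$, each made of a literal and a bit,
followed by a default bit $\beta_{k+1}$. On input $x$, the first rule whose literal
is true \emph{fires} and its bit is the output. If there is no such rule, the
default fires. The list is \emph{monotone} if none of its literals is negated.
Rivest \cite{Riv87} introduced the class and gave a greedy algorithm for learning it.

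Distribution-free testing \cite{GGR98} asks for less than learning. The algorithm
may query a function $f$ and sample from an unknown distribution $\calD$. It only
has to tell whether $f$ is a decision list or differs from every decision list on
a set of mass at least $\eps$. Learning takes $\Omega(n)$ queries (throughout,
samples count as queries), so the question is whether testing can be sublinear.

For constant $\eps$, Glasner and Servedio \cite{GS09} proved that
$\tilde\Omega(n^{1/5})$ queries are needed. For the smaller class of conjunctions,
Dolev and Ron \cite{DR11} gave an $\tilde O(\sqrt n)$-query tester, and Chen and Xie
\cite{CX16} settled the complexity at $\tilde\Theta(n^{1/3})$. The larger class of
halfspaces needs $\tilde\Omega(n)$ queries \cite{CP22}. For decision lists, Chen,
Fei and Patel \cite{CFP24} proved an $\tilde\Omega(\sqrt n)$ lower bound and, as
their main theorem, an upper bound of $\tilde O(n^{11/12}/\eps^3)$ on queries and
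time. This is still the upper bound recorded in \cite{Fei26,CFHS26}, and we know of
no other proof of it.
\medskip

\noindent\textbf{Our Contribution.}
We give a simpler proof, which also lowers the exponent.

\begin{theorem}\label{thm:main}
Decision lists can be tested in the distribution-free model, adaptively and with
two-sided error, using $\tilde O(n^{8/9}/\eps^3)$ queries and
steps.\footnote{As in \cite{CFP24}, a standard bitwise operation on $n$-bit strings
is one step. We use AND, OR, XOR, shifts and comparison with $0^n$. The notation
$\tilde O$ hides powers of $\log(n/\eps)$.}
\end{theorem}

The only results used without proof are the Chernoff and Markov inequalities.
Section~\ref{sec:prelim} contains the preliminaries, including a birthday paradox
lemma that is proved in Section~\ref{sec:birthday}. Section~\ref{sec:mono} tests
monotone lists, and Section~\ref{sec:general} deduces Theorem~\ref{thm:main}.

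\subsection{Technical Overview}

A monotone decision list ranks strings by the priority of the rule that fires, and
two strings with different values can be compared by querying their OR. We keep the
following ideas from \cite{CFP24}. A sorted sample, the \emph{sketch}, assigns each
string a \emph{level} (their ``block''). Levels are called big or small according
to how many variables they hold. Representative variables are extracted from a
string by repeated binary search. Big levels are tested with two samples of very
different sizes. The combination of representatives with a birthday argument goes
back to \cite{DR11}.

In \cite{CFP24}, these pieces are joined through an auxiliary graph whose cycles
are divided into six types and caught by five separate tests. We replace that
analysis, the birthday lemmas and the reduction to monotone lists by three short
arguments.

\emph{Three strings suffice.} From a string $x$ in a small level we remove
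representatives until its value flips. The remainder $x^\circ$ and the last
variable removed, $\tau(x)$, bound an interval of ranks. The tester compares the
endpoints of these intervals and checks that some monotone list explains all the
answers. If this holds for every three strings of a set, then ``lies entirely
below'' is a partial order on each small level, as in the theory of interval orders
\cite{Fis70}. An obstruction to being a monotone list would give such an order with
no maximal element (Lemma~\ref{lem:key}).

\emph{A birthday paradox by counting.} The lemmas of \cite{CFP24} use linear
programming duality and Poisson approximation. We instead imagine a sample of size
$\tilde O(n/\eps)$. By Occam's razor \cite{BEHW87}, $f$ is still far from monotone
lists on it, so it contains many disjoint witnesses. The tester sees a random part
of this sample and catches each witness with probability at least $1/n$. This last
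step is the familiar use of disjoint violations, as in \cite{FLNRRS02}.

\emph{A random restriction.} As in \cite{CFP24}, we shift a general list by a
sample $r$ on which a late rule fires. The rules before that one become monotone,
and the remaining difficulty is the single variable that this rule reads. In
\cite{CFP24} it is handled by sorting and searching the queries of a failed run of
the monotone tester. We just freeze a random $\Theta(\eps)$ fraction of the
coordinates. This catches the variable with probability $\Omega(\eps)$ and changes
the function very little. (Restrictions to a differently chosen set of coordinates
are used in the relative-error tester of \cite{CPPS25}.)

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We identify a string in $\{0,1\}^n$ with the set of its $1$-coordinates, and write
$i\in x$, $x\subseteq y$ and $x\setminus y$ accordingly. Bitwise OR and XOR are
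$\vee$ and $\oplus$, and $\bigvee X$ is the OR of a set $X$, with
$\bigvee\emptyset=0^n$. We put $e_i=\{i\}$, $x_{\le i}=x\cap\{1,\ldots,i\}$ and
$x_{<i}=x_{\le i-1}$. The \emph{label} of $x$ is $f(x)$.
\medskip

\noindent\textbf{Monotone Decision Lists.}
By dropping repeated variables and appending missing ones with the default bit, we
write every monotone list $h$ so that it reads each variable exactly once. Thus
there are at most $n!\,2^{n+1}$ of them. Also, the default fires only on $0^n$, so
\emph{the class is closed under changing the value at $0^n$}.

Give the variables of $h$ the \emph{ranks} $n,n-1,\ldots,1$ in list order. Let
$\rk(x)$ be the largest rank of a variable in $x$, with $\rk(0^n)=0$. Then $h(x)$
depends only on $\rk(x)$, and $\rk(x\vee y)=\max\{\rk(x),\rk(y)\}$. Consequently,
\begin{equation}\label{eq:compare}
\text{if } h(x)\ne h(y), \text{ then }\quad
h(x\vee y)=h(x)\iff \rk(x)>\rk(y).
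\end{equation}

\noindent\textbf{Distribution-free Testing.}
Let $\dist_\calD(f,h)=\Pr_{x\sim\calD}[f(x)\ne h(x)]$. We call $f$
\emph{$\eps$-far} from a class if this is at least $\eps$ for every $h$ in the
class. A tester must accept members of the class and reject $\eps$-far functions,
each with probability at least $2/3$. We assume that $n$ exceeds a large constant,
since adding variables that $f$ ignores and $\calD$ sets to $0$ preserves membership
and distance for both of our classes. We fix
\[
N=\lceil 24\,n\ln n/\eps\rceil .
\]

\noindent\textbf{OR-trees.}
An \emph{OR-tree} stores strings at the leaves of a balanced binary tree, and each
node holds the OR of the undeleted strings below it. Consider a test that the OR of
a nonempty set of stored strings passes exactly when some member does. Testing the
root shows whether any string passes. If so, walking down finds and deletes one in
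logarithmically many tests and steps. The walk enters only nonempty subtrees, so it
deletes a string even when the test lacks this property.

\subsection{Consistent Sets}

A \emph{model} of a set $X$ of strings is a monotone decision list that agrees with
$f$ on $X$, and $X$ is \emph{consistent} if it has a model. The next lemma is
Rivest's greedy algorithm.

\begin{lemma}\label{lem:greedy}
Given the labels, consistency of $X$ can be decided in $\tilde O(|X|)$ steps. If
$X$ is inconsistent, then it has nonempty subsets $A\subseteq f^{-1}(0)$ and
$B\subseteq f^{-1}(1)$ with $\bigvee A=\bigvee B$.
\end{lemma}

\begin{proof}
Let $X_b$ be the set of strings in $X$ with label $b$. Suppose $x\in X_b$ has a
coordinate $i\notin\bigvee X_{1-b}$. Deleting $x$ does not affect consistency,
because we can put the rule $(x_i,b)$ in front of any model of the other strings.
Delete such strings as long as possible, using one OR-tree for each label and the
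test $x\not\subseteq\bigvee X_{1-b}$. If $X_0$ or $X_1$ becomes empty, a constant
function is a model. Otherwise we stop with $\bigvee X_0=\bigvee X_1$, and a model
would have to give this string both values.
\end{proof}

\subsection{A Birthday Paradox Lemma}

\begin{lemma}\label{lem:birthday}
Let $f$ be $\eps$-far from monotone decision lists with respect to $\calD$. Let
$E_2$ be a family of ordered pairs of distinct strings, and $E_3$ a family of sets
of one to three strings. Assume that every inconsistent set contains both strings
of a pair in $E_2$, or contains a set in $E_3$. Draw independent samples $P,Q,T$
from $\calD$ of respective sizes
\begin{equation}\label{eq:sizes}
\lceil 2Nn^{-8/9}\rceil,\qquad \lceil 2Nn^{-1/9}\rceil,\qquad
\lceil 2Nn^{-1/3}\rceil .
\end{equation}
With probability $1-o_n(1)$, either $Q\times P$ contains a pair in $E_2$ or $T$
contains a set in $E_3$.
\end{lemma}

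\section{Testing Algorithm for Monotone Decision Lists}\label{sec:mono}

\begin{theorem}\label{thm:mono}
Monotone decision lists can be tested in the distribution-free model using
$\tilde O(n^{8/9}/\eps)$ queries and steps.
\end{theorem}

Our procedures run on an arbitrary function $f$. We describe their output in terms
of any model $h$ of the strings they query, where the input string and the sketch
always count as queried. Ranks refer to $h$. When $f$ is a monotone decision list
we take $h=f$, so the same statements serve for completeness and for soundness.

\subsection{Preprocessing}

\begin{definition}
A \emph{sketch} is a chain $0^n=u_0\subseteq u_1\subseteq\cdots\subseteq u_k$ whose
labels alternate. For every integer $t$ we put $b_t=f(u_0)\oplus(t\bmod 2)$. By
convention, $\rk(u_t)=-\infty$ for $t<0$ and $\rk(u_t)=+\infty$ for $t>k$.
\end{definition}

Given a string $x$, consider the indices $s\in\{-1,\ldots,k+2\}$ with
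$b_s\ne f(x)$. Say that $x$ \emph{clears} $s$ if $s=-1$, or if $0\le s\le k$ and
$f(x\vee u_s)=f(x)$. The smallest of these indices is cleared and the largest is
not. So a fixed binary search finds $t\in\{0,\ldots,k+1\}$ such that $x$ clears
$t-1$ but not $t+1$. We call $\ell(x)=t$ the \emph{level} of $x$. Note that
$f(x)=b_{\ell(x)}$. In any model of the queries, \eqref{eq:compare} gives
\begin{equation}\label{eq:level}
\rk(u_{\ell(x)-1})<\rk(x)<\rk(u_{\ell(x)+1}).
\end{equation}
Since $\rk(u_s)$ is nondecreasing in $s$, it follows that
\begin{equation}\label{eq:level2}
\rk(x)>\rk(u_s)\ \Longrightarrow\ \ell(x)\ge s,
\qquad\quad
\rk(x)<\rk(u_s)\ \Longrightarrow\ \ell(x)\le s .
\end{equation}

\begin{algorithm}[H]
\caption{$\Preprocess(f,\calD,\eps)$}
\begin{algorithmic}[1]
\State Draw $m=\lceil Nn^{-1/9}\ln^2 n\rceil$ samples, and keep the nonzero ones
  as $S$, in one OR-tree per label
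\While{$S\ne\emptyset$}
  \State Record $u\gets\bigvee S$ and set $b\gets f(u)$; \textbf{reject} if the
    previous round had the same $b$
  \State Set $w\gets\bigvee\{s\in S: f(s)\ne b\}$
  \State Use the tree for label $b$ to delete its strings that pass the test
    $f(s\vee w)=b$
\EndWhile
\State Name the recorded strings $u_k,\ldots,u_1$, from first to last, and set
  $u_0\gets 0^n$
\State If $k\ge1$, redefine $f(0^n)\gets 1-f(u_1)$\label{line:zero}
\State Draw $\lceil n^{7/9}\rceil$ uniform indices $i\in\{1,\ldots,n\}$; call
  level $0$ and the levels $\ell(e_i)$ \emph{big}, and all others \emph{small}
\end{algorithmic}
\end{algorithm}

Line~\ref{line:zero} affects neither membership in the class nor the distance from
it, because the class is closed under changing the value at $0^n$. From now on $f$
denotes the redefined function.

\begin{lemma}\label{lem:pre}
$\Preprocess$ takes $\tilde O(m)$ steps, and either rejects or produces a sketch.

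If $f$ is a monotone decision list, it never rejects, and with probability
$1-o_n(1)$:
\begin{enumerate}
\item[(i)] for each $0\le t\le k$, the set
$G_t=\{y: f(y)=b_t,\ \rk(u_t)<\rk(y)<\rk(u_{t+1})\}$ has mass at most $3\ln n/m$;
\item[(ii)] each small level contains at most $K=2n^{2/9}\ln n$ of the strings
$e_1,\ldots,e_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A round that deletes nothing is followed by rejection, which gives the time bound.
The recorded strings are nested, and their labels alternate unless we reject.

Let $f$ be a monotone list. Sort $S$ by increasing rank and cut it into maximal
runs $S_1,S_2,\ldots$ of equal label. Consider a round that starts with
$S_1\cup\cdots\cup S_t$, so that $b$ is the label of $S_t$. If $t\ge2$, then $w$
has the top rank in $S_{t-1}$. By \eqref{eq:compare}, a nonempty OR of strings with
label $b$ passes the test exactly when one of them lies in $S_t$. This also holds
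if $t=1$, when $w=0^n$. Hence the round deletes exactly $S_t$. So we never reject,
and $u_t=\bigvee(S_1\cup\cdots\cup S_t)$.

A sample with rank strictly between $\rk(u_t)$ and $\rk(u_{t+1})$ lies in $S_{t+1}$
and has label $b_{t+1}$. Thus $G_t$ contains no sample. If nonempty, $G_t$ is one of
at most $2n^2$ sets, fixed before sampling, that are specified by a label and an
interval of positive ranks. Any such set of mass above $3\ln n/m$ is missed with
probability at most $n^{-3}$. A union bound gives (i).

For (ii), at most $n$ levels contain more than $K$ of the $e_i$, and each of them
is small with probability at most $(1-K/n)^{n^{7/9}}\le n^{-2}$.
\end{proof}

\subsection{\textsc{Strip}}

The next procedure is deterministic and applies to any string $x$ of level $t\ge1$.

\begin{algorithm}[H]
\caption{$\Strip(x)$, where $t=\ell(x)\ge 1$}
\begin{algorithmic}[1]
\State Set $w\gets x$
\While{$f(w\vee u_{t-1})=b_t$}
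  \State Find by binary search an $i$ with $f(w_{<i}\vee u_{t-1})=b_{t-1}$ and
    $f(w_{\le i}\vee u_{t-1})=b_t$
  \State Remove $i$ from $w$
\EndWhile
\State \Return the first index removed $\rho(x)$, the last index removed
  $\tau(x)$, and $x^\circ=w\vee u_{t-1}$
\end{algorithmic}
\end{algorithm}

The loop is entered because $x$ clears $t-1$. The search succeeds because
$f(u_{t-1})=b_{t-1}$, and the index it finds lies in $w$. So the loop ends, and
$\rho(x),\tau(x)\in x$. Computing $\rho(x)$ alone needs only the first iteration.

\begin{lemma}\label{lem:strip}
Each iteration of $\Strip(x)$ takes $O(\log n)$ steps. In any model $h$ of its
queries:
\begin{enumerate}
\item[(a)] each removed index $i$ has $h(e_i)=b_t$ and $\rk(e_i)>\rk(u_{t-1})$;
\item[(b)] $h(x^\circ)=b_{t-1}$ and $\rk(x^\circ)<\rk(e_{\tau(x)})$;
\item[(c)] $x^\circ$ contains every $j\in x$ with $h(e_j)\ne f(x)$.
\end{enumerate}
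\end{lemma}

\begin{proof}
If $h(v\vee e_i)\ne h(v)$, then $\rk(e_i)>\rk(v)$ and $h(e_i)=h(v\vee e_i)$. Taking
$v=w_{<i}\vee u_{t-1}$ gives (a). The last two loop tests query
$x^\circ\vee e_{\tau(x)}$ and $x^\circ$, so taking $v=x^\circ$ and $i=\tau(x)$ gives
(b). Part (c) follows from (a), since $f(x)=b_t$.
\end{proof}

\subsection{Witnesses}

\begin{algorithm}[H]
\caption{$\Probe(W)$, for a set $W$ of strings}
\begin{algorithmic}[1]
\State For each $x\in W$, compute $\ell(x)$, and run $\Strip(x)$ if this level is
  small
\For{each small level $t$}
  \State Set $I_t\gets\{\tau(x): x\in W,\ \ell(x)=t\}$
  \State Query $e_i\vee x^\circ$ for every $i\in I_t$ and every $x\in W$ of level $t$
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\Gamma(W)$ consist of $W$, the sketch, and all strings queried by $\Probe(W)$.
Observe that $W\subseteq W'$ implies $\Gamma(W)\subseteq\Gamma(W')$.

\begin{definition}
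A \emph{crossing} is a pair $(x,y)$ such that $\ell(y)<\ell(x)$, $\rho(x)\in y$,
and at least one of the levels $\ell(x)$ and $\ell(x)-1$ is big. A \emph{conflict}
is a set $W$ of one to three strings such that $\Gamma(W)$ is inconsistent.
\end{definition}

The following lemma is the heart of the proof. It holds for every function $f$,
every sketch, and every choice of big levels that includes level $0$.

\begin{lemma}\label{lem:key}
Every inconsistent set contains a crossing or a conflict.
\end{lemma}

\begin{proof}
Suppose that an inconsistent set contains neither. Take $A$ and $B$ from
Lemma~\ref{lem:greedy} and put $C=A\cup B$. As $\bigvee A=\bigvee B$,
\begin{equation}\label{eq:cover}
\text{every coordinate of a string in $C$ lies in a string of $C$ with the other
label.}
\end{equation}
Let $t$ be the highest level in $C$, and let $X$ be the set of strings of $C$ at
level $t$. Strings of $C$ with label $b_{t-1}$ exist and have level at most $t-1$,
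so $t\ge1$. Pick any $x\in X$. By \eqref{eq:cover}, one of those strings $y$
contains $\rho(x)$. Since $(x,y)$ is not a crossing, both levels $t$ and $t-1$ are
small. In particular $t-1\ge1$, and $\Probe$ runs $\Strip$ on both levels.

Define a relation on $X$ by
\[
x\lhd x'\iff f\big(e_{\tau(x)}\vee (x')^\circ\big)=b_{t-1}.
\]
Since there is no conflict, $\Gamma(W)$ has a model for every set $W$ of one to
three strings of $C$. If $x,x'\in W\cap X$, the string above belongs to
$\Gamma(W)$. By Lemma~\ref{lem:strip} and \eqref{eq:compare}, every such model
satisfies
\begin{equation}\label{eq:order}
x\lhd x'\iff \rk(e_{\tau(x)})<\rk\big((x')^\circ\big).
\end{equation}

\emph{The relation is a strict partial order.} It is irreflexive by
Lemma~\ref{lem:strip}(b). If $x\lhd x'\lhd x''$, then a model of
$\Gamma(\{x,x',x''\})$ has
\[
\rk(e_{\tau(x)})<\rk\big((x')^\circ\big)<\rk(e_{\tau(x')})<\rk\big((x'')^\circ\big),
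\]
so $x\lhd x''$.

\emph{It has no maximal element.} Let $x\in X$. By \eqref{eq:cover}, some $y\in C$
with label $b_{t-1}$ contains $\tau(x)$. In a model of $\Gamma(\{x,y\})$ we have
$\rk(y)\ge\rk(e_{\tau(x)})>\rk(u_{t-1})$, so $\ell(y)=t-1$ by \eqref{eq:level2}.
Hence $\tau(y)$ is defined, and by \eqref{eq:cover} it lies in some $x'\in C$ with
label $b_t$.

Now take a model $h$ of $\Gamma(\{x,y,x'\})$. By Lemma~\ref{lem:strip}(a),
$h(e_{\tau(x)})=b_t$ and $h(e_{\tau(y)})=b_{t-1}$. Part (c) gives
$\tau(x)\in y^\circ$, and with (a) and (b) we obtain
\[
\rk(u_{t-1})<\rk(e_{\tau(x)})\le\rk(y^\circ)<\rk(e_{\tau(y)})\le\rk(x').
\]
So $\ell(x')\ge t-1$ by \eqref{eq:level2}, and as $x'$ has label $b_t$, it lies in
$X$. Part (c) now gives $\tau(y)\in(x')^\circ$. Therefore
$\rk(e_{\tau(x)})<\rk(e_{\tau(y)})\le\rk((x')^\circ)$, and $x\lhd x'$ by
\eqref{eq:order}.

But $X$ is finite and nonempty, so it has a maximal element. This is a
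contradiction.
\end{proof}

\subsection{The tester and the proof of Theorem~\ref{thm:mono}}

The tester has a time limit: it rejects as soon as it has used
$(n^{8/9}/\eps)\log^c(n/\eps)$ steps, where $c$ is a large absolute constant.

\begin{algorithm}[H]
\caption{$\TestMonotone(f,\calD,\eps)$}
\begin{algorithmic}[1]
\State Run $\Preprocess(f,\calD,\eps)$, and \textbf{reject} if it does
\State Draw fresh samples $P,Q,T$ from $\calD$ of the sizes in \eqref{eq:sizes}
\State \textbf{reject} if $Q\times P$ contains a crossing\label{line:cross}
\State Run $\Probe(T)$; \textbf{accept} if $\Gamma(T)$ is consistent and
  \textbf{reject} otherwise\label{line:probe}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The complexity bound is enforced by the time limit.

\emph{Soundness.} Let $f$ be $\eps$-far from monotone lists. The time limit can
only cause more rejections, so we ignore it. Fix any outcome of $\Preprocess$ other
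than rejection. This determines the crossings and conflicts before $P,Q,T$ are
drawn. By Lemmas~\ref{lem:key} and~\ref{lem:birthday}, with probability $1-o_n(1)$
either $Q\times P$ contains a crossing or $T$ contains a conflict $W$. In the
second case $\Gamma(T)\supseteq\Gamma(W)$ is inconsistent. In both cases the tester
rejects.

\emph{Completeness.} Let $f$ be a monotone list, and assume (i) and (ii) of
Lemma~\ref{lem:pre}. The set $\Gamma(T)$ is consistent, because $f$ is a model. If
$(x,y)$ is a crossing and $t=\ell(x)$, then
$\rk(y)\ge\rk(e_{\rho(x)})>\rk(u_{t-1})$. So $\ell(y)=t-1$ by \eqref{eq:level2},
and $y\in G_{t-1}$ by \eqref{eq:level}. Only $O(n^{7/9})$ values of $t$ have $t$ or
$t-1$ big. By (i), line~\ref{line:cross} therefore rejects with probability at most
\[
O(Nn^{-8/9})\cdot O(n^{7/9})\cdot\frac{3\ln n}{m}=O\Big(\frac1{\ln n}\Big).
\]

It remains to check that the time limit is not reached. $\Preprocess$ takes
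$\tilde O(m)=\tilde O(n^{8/9}/\eps)$ steps. For line~\ref{line:cross}, compute the
levels of the strings in $P\cup Q$, and $\rho(x)$ for those $x\in Q$ of positive
level with $\ell(x)$ or $\ell(x)-1$ big. One downward pass over the levels gives,
for every $s$, the OR $R_s$ of these $e_{\rho(x)}$ with $\ell(x)>s$. There is a
crossing exactly when some $y\in P$ intersects $R_{\ell(y)}$. This takes
$\tilde O(m)$ steps.

For line~\ref{line:probe}, let $i$ be an index removed from a string $x$ of small
level $t$. Then $f(e_i)=b_t$ and
$\rk(u_{t-1})<\rk(e_i)\le\rk(x)<\rk(u_{t+1})$, so $\ell(e_i)=t$ by
\eqref{eq:level2}. By (ii), $\Strip(x)$ has at most $K$ iterations and
$|I_t|\le K$. Thus $\Probe(T)$ and the consistency check of Lemma~\ref{lem:greedy}
take $\tilde O(m+K|T|)$ steps, and
$K|T|=\tilde O(n^{2/9}\cdot n^{2/3}/\eps)=\tilde O(n^{8/9}/\eps)$.
\end{proof}

\section{Testing Algorithm for Decision Lists}\label{sec:general}

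Let $\delta$ be the power of two in $(\eps/32,\eps/16]$. We use a random set
$F\subseteq\{1,\ldots,n\}$ for which the events $i\in F$ are pairwise independent
and have probability $\delta$. It can be generated in $\tilde O(1)$ steps as
follows. Start with a random bit, and repeatedly append a copy of the current
string, complemented with probability $1/2$, until there are $n$ bits. The result
is an initial part of the truth table of a random affine function over
$\mathbb F_2$, so its bits are uniform and pairwise independent. Let $F$ be the AND
of $\log_2(1/\delta)$ independent such strings.

Given $F$ and a string $r$, define
\[
g(x)=f\big(r\oplus(x\setminus F)\big),
\qquad
\eta=\Pr_{z\sim\calD}\big[g(z\oplus r)\ne f(z)\big].
\]
Thus $g(z\oplus r)$ is the value of $f$ after the coordinates of $z$ in $F$ are
overwritten by those of $r$. Let $\calD\oplus r$ be the distribution of $z\oplus r$
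for $z\sim\calD$.

\begin{lemma}\label{lem:freeze}
If $f$ is $\eps$-far from decision lists with respect to $\calD$, then for all $r$
and $F$, either $\eta\ge\eps/2$ or $g$ is $(\eps/2)$-far from monotone decision
lists with respect to $\calD\oplus r$.

If $f$ is a decision list, then with probability at least $\delta^2/2$ over
independent $r\sim\calD$ and $F$, the function $g$ is a monotone decision list and
$\eta\le\eps/4$.
\end{lemma}

\begin{proof}
If $h$ is a monotone list, then $z\mapsto h(z\oplus r)$ is a decision list. In the
far case this gives $\dist_{\calD\oplus r}(g,h)\ge\eps-\eta$, which proves the
first part.

Now let $f$ have rules $(\alpha_1,\beta_1),\ldots,(\alpha_k,\beta_k)$. We may assume
that no variable is read twice, because a second occurrence either never fires or
can be made the default. Let $j(z)\in\{1,\ldots,k+1\}$ be the position that fires
on $z$, and let $j_0$ be the largest position with
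$\Pr_{z\sim\calD}[j(z)\ge j_0]\ge\delta$. With probability at least $\delta$ we
have $j(r)\ge j_0$, and hence
\begin{equation}\label{eq:low}
\Pr_{z\sim\calD}[j(z)>j(r)]<\delta .
\end{equation}
Fix such an $r$. Condition on the event that $F$ contains the variable of rule
$j(r)$, which has probability $\delta$. If $j(r)=k+1$, no conditioning is needed.

Consider the input $r\oplus(x\setminus F)$. A rule before position $j(r)$ is false
on $r$. So, if it reads variable $i$, it is true on this input exactly when $x_i=1$
and $i\notin F$. Position $j(r)$ fires whenever it is reached. Hence $g$ is a
monotone list with default $\beta_{j(r)}$.

Next, let $j(z)\le j(r)$, and let $z'$ be $z$ with its coordinates in $F$
overwritten by those of $r$. The rules before position $j(z)$ are false on both $z$
and $r$, and so on $z'$. Position $j(z)$ then fires on $z'$, unless $j(z)<j(r)$ and
its variable lies in $F$. By pairwise independence, this exception has conditional
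probability at most $\delta$. Together with \eqref{eq:low}, this shows that $\eta$
has conditional expectation at most $2\delta$. By Markov's inequality,
$\eta\le4\delta\le\eps/4$ with conditional probability at least $1/2$.
\end{proof}

\begin{algorithm}[H]
\caption{$\TestGeneral(f,\calD,\eps)$}
\begin{algorithmic}[1]
\For{$M=10/\delta^2$ rounds}
  \State Draw $r\sim\calD$ and $F$, which define $g$ and $\eta$
  \State Let $\hat\eta$ be the empirical value of $\eta$ on $O(\log M/\eps)$ samples
  \State Run $\TestMonotone(g,\calD\oplus r,\eps/2)$ independently $O(\log M)$ times
  \State \textbf{accept} if $\hat\eta\le3\eps/8$ and a majority of these runs accept
\EndFor
\State \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A query to $g$ or a sample from $\calD\oplus r$ is simulated in $O(1)$ steps. By
Theorem~\ref{thm:mono}, the total cost is
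$M\cdot\tilde O(n^{8/9}/\eps)=\tilde O(n^{8/9}/\eps^3)$.

By Chernoff and union bounds, with suitable constants the following holds in all
rounds with probability at least $0.9$. The comparison of $\hat\eta$ with
$3\eps/8$ distinguishes $\eta\le\eps/4$ from $\eta\ge\eps/2$, and the majority vote
is correct whenever $g$ is a monotone list or is $(\eps/2)$-far from one. In that
event, Lemma~\ref{lem:freeze} shows that no round accepts an $\eps$-far function.
If $f$ is a decision list, then except with probability
$(1-\delta^2/2)^M\le e^{-5}$, some round has a monotone list $g$ and
$\eta\le\eps/4$, and that round accepts. The error probability is at most
$0.1+e^{-5}<1/3$.
\end{proof}

\section{Proof of the Birthday Paradox Lemma}\label{sec:birthday}

\begin{proof}[Proof of Lemma~\ref{lem:birthday}]
Draw $z_1,\ldots,z_N\sim\calD$ independently. By a Chernoff bound, a fixed monotone
list disagrees with $f$ at no more than $\eps N/2$ of the $N$ positions with
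probability at most $e^{-\eps N/8}\le n^{-3n}$. There are at most
$n!\,2^{n+1}\le n^{2n}$ monotone lists. So with probability $1-o_n(1)$, every one
of them disagrees with $f$ at more than $\eps N/2$ positions. Assume this.

Take a maximal collection of disjoint sets of positions, each holding a member of
$E_2$ or $E_3$ with one position per string. The strings at the remaining positions
contain no such member, so they have a model. All disagreements of this model lie
in the collection, which therefore has more than $\eps N/6\ge4n\ln n$ sets.

Now send each position independently to group $P'$, $Q'$ or $T'$ with probability
$n^{-8/9}$, $n^{-1/9}$ or $n^{-1/3}$, respectively, and otherwise to no group. A
pair in the collection lands in $Q'\times P'$ with probability $1/n$, and a set of
at most three strings lands in $T'$ with probability at least $1/n$. By
disjointness these events are independent. Thus one of them occurs except with
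probability $(1-1/n)^{4n\ln n}\le n^{-4}$.

Finally, the assignment does not depend on the strings. Truncating each group, or
filling it with fresh samples, to the size in \eqref{eq:sizes} therefore produces
$P,Q,T$ with the required distribution. These sizes are at least twice the expected
group sizes, so by a Chernoff bound no group is truncated, with probability
$1-o_n(1)$.
\end{proof}

\end{document}
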